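# Hidden Reflection Symmetry and Unit Charge Pumping in One-dimensional Aperiodic Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of finite aperiodic Rice–Mele chains have found one particle pumped per cycle at several fillings. We explain this for infinite chains by exhibiting a hidden reflection symmetry that persists throughout the cycle. If the sequence contains arbitrarily long palindromes, every gap that stays open pumps exactly the winding number of the cycle, at any amplitude. For the Thue–Morse chain we determine all such gaps: they are the infinitely many fillings $m/(3\cdot2^l)$ with $m$ not divisible by three. We also prove that half a cycle exchanges two inversion-protected phases, exactly one of which has a half-integer end charge and a doubled entanglement spectrum. Without palindromes the pumped charge can differ from the winding number, but an exact duality of binary chains still fixes it in two general situations. This gives multilevel pumps with purely absolutely continuous diffraction.

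## I. Introduction

A slow cyclic deformation of a one-dimensional insulator transports an integer charge [1]. In the Rice–Mele chain [2], this integer counts how often the dimerization and the staggered potential wind around the uniform chain.

Yoshii, Kitamura and Morimoto replaced the alternating pattern by the Fibonacci word and found numerically that many gaps pump one particle each [3]. Moustaj, Krebbekx and Morais Smith observed the same in finite Tribonacci and Thue–Morse chains [4]. Using Berry phases, polarizations and entanglement spectra, they argued that in palindromic chains the pump connects two distinct insulators. Their protocol failed for the Rudin–Shapiro sequence, and they asked how pumping is related to diffraction and to inversion symmetry. More recently, Zeng *et al.* classified the polarization of periodic cut-and-project chains, leaving the quasiperiodic case open [5].

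These works do not show why the charge is always one, or which gaps survive in an infinite chain. We prove the following.

1. For palindromic sequences, the charge pumped through any open gap equals the winding number (Theorem 1).
2. For the Thue–Morse chain, the pumping gaps form an explicit infinite set, the same at all amplitudes (Theorem 2).
3. Neither palindromes nor a singular diffraction spectrum are necessary for multilevel pumping (Theorem 3).
4. The on-site chains joined by half a cycle have opposite inversion indices (Theorem 4).

The algebra behind our argument is classical. Two generic matrices in $SL_2$ are inverted by a common involution, which acts in a simple way on palindromic products [6]. What we add is that this involution winds with the pump and controls its transport.

Section II expresses the pumped charge through transfer matrices, and Sec. III introduces the chains and the symmetry. Pumping is treated in Sec. IV, and the polarization and entanglement signatures in Sec. V. Section VI concludes.

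## II. Pumped Charge Without Translation Symmetry

Consider spinless fermions with the single-particle Hamiltonian

$$(Hu)_j=a_ju_{j+1}+a_{j-1}u_{j-1}+b_ju_j ,$$

where the coefficients are real and bounded, and $\inf a_j>0$. Solutions of $Hu=Eu$ obey $\Phi_{j+1}=T_j\Phi_j$, with

$$\Phi_j=\begin{pmatrix}u_j\\ a_{j-1}u_{j-1}\end{pmatrix},\qquad T_j=\frac1{a_j}\begin{pmatrix}E-b_j&-1\\ a_j^2&0\end{pmatrix}\in SL_2(\mathbb R).$$

A real energy lies outside the spectrum exactly when the products of the $T_j$ have an exponential dichotomy [7]. The solutions decaying to the right and to the left then define two *distinct* lines $\ell_j^R,\ell_j^L\subset\mathbb R^2$, which depend continuously on the parameters.

We call a path $(H(t),E(t))$ *gapped* if $E(t)$ is never in the spectrum and has spectrum on both sides. For a smooth gapped cycle, let $Q$ be the particle number transported adiabatically to the right when the states below $E$ are filled. Then

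$$\ell^R_0\ \text{ turns by the angle }\ \pi Q \text{ during the cycle.}\tag{1}$$

This is the lattice form of a result of Bräunlich, Graf and Ortelli [8]. It requires no periodicity, and we derive it in Appendix A.

We also use an elementary rule. Let $M(t)$ be a loop of invertible real matrices whose second column circles the origin $d$ times. If a loop of lines $\ell(t)$ turns by $\pi n$, then

$$M\ell\ \text{ turns by }\ 2\pi d+\pi n\,\operatorname{sgn}\det M.\tag{2}$$

This is immediate for orthogonal matrices, and $GL_2(\mathbb R)$ retracts onto $O(2)$. Since $d=0$ for $T_j$, Eq. (1) holds at every site.

## III. Aperiodic Rice–Mele Chains

For a sequence $V_j\in[-1,1]$ and $|\delta|<\Delta$, set

$$a_j^2=\alpha-pV_j,\qquad b_j=-hV_j,\qquad \alpha=\Delta^2+\delta^2,\qquad p=2\Delta\delta .\tag{3}$$

For binary sequences, $V_j=\pm1$, this gives $a_j=\Delta-V_j\delta$, which is exactly the model of Refs. [3,4]. For other values of $V_j$, it agrees with that linear law to first order in $\delta$.

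The uniform chain $\delta=h=0$ has no gap. Every gapped cycle therefore has a winding number $w$ around the origin of the $(\delta,h)$ plane. The usual protocol $(\delta,h)=(\delta_0\cos t,h_0\sin t)$, with $\delta_0,h_0>0$, has $w=1$.

We call $V$ *palindromic* if it contains arbitrarily long palindromes. The Fibonacci, Tribonacci and Thue–Morse sequences have this property [4].

**The hidden reflection.** Define

$$S=\begin{pmatrix}p&h\\ pE+\alpha h&-p\end{pmatrix},\qquad D(E)=-\det S=p^2+phE+\alpha h^2 .$$

**Lemma 1.** *For every $j$, $ST_j=T_j^{-1}S$. If $(\delta,h)\ne0$, then $D(E)>0$ strictly between the bottom and the top of the spectrum.*

*Proof.* Equation (3) gives

$$a_j\operatorname{tr}(ST_j)=p(E+hV_j)+ha_j^2-pE-\alpha h=0 .$$

The adjugate of a traceless $2\times2$ matrix is its negative. Hence $-ST_j=\operatorname{adj}(T_j)\operatorname{adj}(S)=-T_j^{-1}S$.

Next, comparing matrix elements shows that

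$$D(H)=\sum_j|\chi_j\rangle\langle\chi_j|\ge0,\qquad |\chi_j\rangle=ha_j|j\rangle+p\,|j+1\rangle .$$

The affine function $D$ is thus nonnegative at both ends of the spectrum. It does not vanish identically, because $D(0)>0$. ∎

Along a gapped cycle, $S$ therefore reverses orientation, and its second column $(h,-p)$ circles the origin $w$ times.

For binary chains, write $A$ and $B$ for the transfer matrices of the letters $+$ and $-$. Direct multiplication gives

$$BA-AB=\frac{2S}{\Delta^2-\delta^2}.\tag{4}$$

## IV. Topological Charge Pumping

### A. Palindromic chains

**Theorem 1.** *If $V$ is palindromic, every gapped cycle of the chain (3) pumps $Q=w$.*

*Proof.* Suppose first that $V$ is symmetric: $V_{c-1-j}=V_j$ for all $j$, with $c=0$ or $1$. Given a solution $\Phi$, put $\Psi_{c-j}=S\Phi_j$. By Lemma 1,

$$\Psi_{c-j}=ST_{j-1}\Phi_{j-1}=T_{j-1}^{-1}\Psi_{c-j+1}=T_{c-j}^{-1}\Psi_{c-j+1}.$$

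So $\Psi$ is also a solution, and it decays to the left if $\Phi$ decays to the right. Thus

$$\ell_0^L=S\,\ell_c^R .\tag{5}$$

By Eqs. (1) and (2), $\ell_0^L$ turns by $2\pi w-\pi Q$. It never meets $\ell_0^R$, so it must also turn by $\pi Q$. Hence $Q=w$.

In general, translate longer and longer palindromes to the origin. A subsequence of the translates converges pointwise to a symmetric sequence, and the Hamiltonians converge strongly. The uniform bound $\|(H(t)-E(t))\psi\|\ge\epsilon\|\psi\|$ passes to the limit, and $D(E(t))>0$ is unaffected. All translates have the same $Q$. By dominated convergence in Eq. (A1), so does the limit, to which the first part applies. ∎

For a symmetric sequence with $c=0$, the map $\Phi\mapsto\Psi$ is the operator

$$(\mathcal Su)_{-j}=pu_j+ha_{j-1}u_{j-1}.$$

It commutes with $H$. It is proportional to a site reflection at $h=0$, and to a bond reflection at $\delta=0$. The pump breaks ordinary inversion symmetry, but it preserves this interpolating symmetry at all times.

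### B. The Thue–Morse chain

Theorem 1 reduces the problem to finding the gaps that stay open. Let $\sigma$ be the substitution $+\mapsto+-$, $-\mapsto-+$, and let $V$ be any two-sided Thue–Morse sequence.

**Theorem 2.** *Take any cycle in the $(\delta,h)$ plane that avoids the origin and has $w\neq0$. A gap at filling $\rho\in(0,1)$ stays open throughout the cycle if and only if*

$$\rho=\frac{m}{3\cdot2^l},\qquad l\ge0,\quad 3\nmid m .$$

*Each of these gaps pumps $Q=w$.*

The gaps of the purely on-site model were analyzed by Bellissard [9], and the trace recursion below goes back to Ref. [10]. Here we need to control the whole punctured $(\delta,h)$ strip.

Fix $(\delta,h)\ne0$. Let $A_n,B_n$ be the transfer matrices of $\sigma^n(+),\sigma^n(-)$. For $n\ge1$ they have a common trace $x_n$. Put $J_n=x_n^2-2-x_{n+1}$. Applying Cayley–Hamilton to $x_{n+2}=\operatorname{tr}(A_n^2B_n^2)$ gives

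$$2-x_{n+2}=x_n^2\,(2-x_{n+1}),\qquad J_{n+1}=(2-x_{n+1})\,J_n .\tag{6}$$

By Eq. (4),

$$J_1=-\det(A_1-B_1)=\frac{4D}{(\Delta^2-\delta^2)^2}.\tag{7}$$

Let $N(E)$ be the integrated density of states. It is continuous, and the spectrum is its set of points of increase.

**Lemma 2.** *For $n\ge1$ and each odd multiple $r\in(0,1)$ of $2^{-n-1}$, the equation $N(E)=r$ has exactly one solution $E_r$. Moreover,*

$$\operatorname{sgn}x_n(E)=\operatorname{sgn}\cos\!\big(2^n\pi N(E)\big).\tag{8}$$

*Proof.* We use oscillation theory [7]. Lift the action of each $T_j$ on angles so that $\pi/2\mapsto\pi$. The angle of $\Phi_j$ then grows at the mean rate $\pi(1-N)$ per site. The angle gained over two or more sites strictly decreases with $E$.

The periodic chains built from $\sigma^n(+)$ and $\sigma^n(-)$ are translates of each other. Their discriminant $x_n$ has $2^n$ simple zeros, one at each of the fillings $r$. At such a zero $E_r$ we have $A_n^2=B_n^2=-1$, and both squares lift to the translation by $2^{n+1}\pi(1-r)$. This translation commutes with all lifts. Hence

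$$A_{n+2}=A_nB_n^2A_n\quad\text{and}\quad B_{n+2}=B_nA_n^2B_n$$

both lift to the translation by $2^{n+2}\pi(1-r)$.

The sequence $V$ is a concatenation of these two blocks, so $N(E_r)=r$. Changing $E$ changes the gain over either block strictly, and by compactness uniformly in the initial angle. So $N(E)\ne r$ for $E\neq E_r$.

Finally, both sides of Eq. (8) are positive for large negative $E$, and they change sign at the same points. ∎

*Proof of Theorem 2.* By the gap-labelling theorem, every gap has a filling of the form $m/(3\cdot2^l)$ with integer $m$ [11]. Lemma 2 excludes all dyadic fillings except $1/2$. At $h=E=0$ we have $A^2=B^2=-1$, and the same argument with $n=0$ excludes $1/2$. A cycle with $w\ne0$ crosses $h=0$, which proves necessity.

Now let $3\nmid m$. For $n>l$, the number $2^n\rho$ alternates between $2/3$ and $4/3$ modulo $2$. Let $r_n$ be the odd multiple of $2^{-n-1}$ nearest to $\rho$. Then $r_n-\rho=\pm2^{-n}/6$, with alternating signs.

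For $n\ge n_0=l+2$, let $K_n$ be the closed interval between $E_{r_{n-1}}$ and $E_{r_n}$. These intervals are nested. By Eq. (8), $x_n\le0$ on $K_n$, and any point of $K_n$ with $x_{n+1}<0$ lies in $K_{n+1}$.

On $K_{n_0}$ we have $0<N<1$, so $J_1>0$ by Lemma 1 and Eq. (7). There also $2-x_{n_0}>0$, and Eq. (6) forces $2-x_i>0$ for all $2\le i\le n_0$. Hence $J_{n_0}$ has a positive minimum $\epsilon$ on $K_{n_0}$. Each later factor $2-x_i$ is at least $2$ on $K_i$, so

$$J_n\ge2^{\,n-n_0}\epsilon\quad\text{on }K_n .$$

Choose $n$ such that this bound exceeds $4$. On $K_{n+1}$, both $x_n$ and $x_{n+1}$ are nonpositive, and they vanish at opposite ends. They therefore take a common value $\xi\le0$ at some point. At that point $\xi^2-\xi-2=J_n>4$, which gives $\xi<-2$.

Thus $x_n,x_{n+1}<-2$ on an open interval $I\subset K_{n+1}$. By Eq. (6), all later traces are below $-2$ on $I$. It follows inductively that $I$ lies in every $K_i$, so $N=\rho$ on $I$. The gap is open for every $(\delta,h)\ne0$.

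The label of a gap is locally constant in the parameters, so $E(t)$ can be chosen smoothly in this gap along the cycle. Theorem 1 gives $Q=w$. ∎

### C. Fibonacci and Tribonacci chains

For the Fibonacci approximants simulated in Refs. [3,4], the answer is also complete. A gap of a periodic chain closes only where the period matrix equals $\pm1$. Two consecutive Fibonacci words generate the free group on two letters, so a closing would force $AB=BA$. Equation (4) forbids this for $(\delta,h)\ne0$. Each Fibonacci word is a product of two palindromes, so its periodic repetition is symmetric. Hence *every gap of every Fibonacci approximant pumps $Q=w$, at all amplitudes*.

For infinite quasicrystals, open gaps are supplied by the familiar weak-coupling mechanism [12], which Appendix B makes uniform along the cycle.

**Proposition.** *Let $0<k<\pi$. Suppose that the averages of $V_j$ and of $V_je^{2ikj}$ over long windows converge uniformly in the window position, and that the second limit is nonzero. Then a gap near $E=2\Delta\cos k$ is open for all small $(\delta,h)\ne0$, and it pumps $Q=w$. This holds both for Eq. (3) and for $a_j=\Delta-V_j\delta$.*

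The Fibonacci and Tribonacci sequences, with distinct values for distinct letters, have infinitely many Bragg peaks. Their averages converge uniformly because their eigenfunctions are continuous [13]. The number of gaps that pump simultaneously therefore tends to infinity as the cycle shrinks.

### D. Chains without palindromes

For binary chains it is convenient to use the global coordinates

$$x=\operatorname{tr}A=\frac{E+h}{\Delta-\delta},\qquad y=\operatorname{tr}B=\frac{E-h}{\Delta+\delta},\qquad s=\frac{2\delta}{\sqrt{\Delta^2-\delta^2}} .$$

In these coordinates,

$$x_1=\operatorname{tr}AB=xy-2-s^2,\qquad J_1=(x-y)^2+(2-x_1)s^2 .\tag{9}$$

**A counterexample.** Theorem 1 fails if the hypothesis is dropped. Take the periodic chain with cell $(+)^3(-)^3(+-)^4$, whose period matrix is $M=(BA)^4B^3A^3$.

At $x=y=1$ and $s^2=\sqrt2-1$, we have $x_1=-\sqrt2$, and each of the three factors equals $-1$. Near this point, $(x,y,x_1)$ are local coordinates. The derivatives of $M$ with respect to them are nonzero multiples of the traceless parts of $A$, $B$ and $BA$. These are linearly independent, since $J_1\ne0$.

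The traceless matrix $\log(-M)$ is therefore itself a local coordinate, and there is a small cycle on which

$$\log(-M)=\epsilon\begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix}.$$

This cycle is gapped, and the contracting line of $M$ turns by $\pi$. So $Q=1$, whereas $w=0$ because $\delta$ never vanishes on it.

**A duality.** Some control survives for every binary sequence. Define the dual of a point by $(x,y,s)\mapsto(x,y,-s)$.

**Theorem 3.** *Let $V$ be any binary sequence.*

*(a) The dual $\gamma'$ of a gapped cycle $\gamma$ avoids the spectrum, and $Q(\gamma)-Q(\gamma')=2w(\gamma)$.*

*(b) A gap that is open on a whole punctured neighborhood of $\delta=h=0$ pumps $Q=w$ for the cycles in that neighborhood.*

*(c) Let $V=\sigma(U)$, with $U$ any binary sequence. Through every point $(E,\delta,h)$ in a gap with $|x_1|<2$ there passes a gapped cycle with $Q=w=1$.*

*Proof.* (a) The duality keeps $\operatorname{tr}T_j$ and replaces $a_j$ by $\kappa/a_j$, where $\kappa=\Delta^2-\delta^2$. Multiplying out and using Lemma 1,

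$$T_j'=XT_j^{-1}X^{-1}=(XS)\,T_j\,(XS)^{-1},\qquad X=\begin{pmatrix}0&1\\ \kappa&0\end{pmatrix}.$$

The dichotomy is therefore preserved, and $XS$ maps $\ell_0^R$ to its dual. We have $\det XS=\kappa D>0$, and the second column $(-p,\kappa h)$ circles the origin $-w$ times. Equation (2) gives the claim.

(b) By homotopy invariance, $Q=cw$ in this gap for a fixed integer $c$. Let $\gamma$ be a very small circle with $w=1$. The duality reverses $\delta$ and fixes the points with $\delta=0$. Hence $\gamma'$ is a small loop with $w=-1$. It avoids the spectrum and shares points with $\gamma$, so it lies in the same gap. Part (a) gives $2c=2$.

(c) Hold $x_1$ and $J_1>0$ fixed. By Eq. (9), $(s,x-y)$ then runs over an ellipse, and

$$(x+y)^2=(x-y)^2+4(x_1+2+s^2)>0 .$$

Keeping the sign of $x+y$ defines a smooth cycle. It can be oriented to have $w=1$, because $h=\Delta(x-y)/2$ when $s=0$.

The traces of $A_1$, $B_1$ and $A_1B_1$ are constant along this cycle. The pair is irreducible, since the trace of its group commutator exceeds $2$ by $(4-x_1^2+J_1)J_1>0$. By the Fricke–Vogt theorem [6], all these pairs are conjugate. The chain is a concatenation of the blocks $A_1$ and $B_1$, so the dichotomy persists.

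The dual cycle is the same curve traversed backward. Part (a) gives $2Q=2$. ∎

For the Fibonacci sequence $U$, the chain $\sigma(U)$ is the "double Fibonacci" model studied numerically in Ref. [3].

**Rudin–Shapiro order.** Now let $U$ be the Rudin–Shapiro sequence and $V=\sigma^{2n}(U)$, with $n\ge1$. Up to a rescaling of the wave number, the coding multiplies Fourier sums by a trigonometric polynomial. So $V$, like $U$, has purely absolutely continuous diffraction.

Nor is $V$ palindromic. In $\sigma^2(U)$, equal neighbors occur at the center of every block $\pm(+--+)$, and between blocks only where $U$ repeats a letter. Since $U$ has bounded runs, a reflection of a long window must map blocks to blocks. This would give a long palindrome in $U$, which has none [14]. The argument iterates in $n$.

These chains nevertheless pump, in two senses.

- **Infinitely many gaps pump, each on a suitable cycle.** Take $\delta=0$ and $0<h<\Delta/2$. The spectrum is a Cantor set, because $V$ is aperiodic and linearly repetitive [15]. It has a point within $h$ of $E=\Delta$, and $|x_1|<2$ there. Theorem 3(c) thus applies to infinitely many gaps.

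- **Any prescribed number of gaps pump on the usual cycle, if $n$ is large enough.** Every window of $V$ of length $4^n$ occurs in the Thue–Morse sequence, and every fixed Thue–Morse window occurs in $V$ for large $n$. The spectra therefore converge to the Thue–Morse spectrum [16], uniformly along the compact cycle. Any finite set of gaps from Theorem 2 stays open, and by Eq. (A1) their integer charges converge to $1$.

## V. Topological Signatures of the Symmetric Chains

### A. Inversion index

Suppose that $H$ is symmetric about the bond $(-1,0)$ and that $E$ lies in a gap. Let $H_R$ be the restriction of $H$ to $j\ge0$, and put

$$H_\tau=H_R+\tau a_{-1}|0\rangle\langle0| .$$

The even and odd sectors of $H$ are $H_{1}$ and $H_{-1}$. With $P_\tau$ the projection onto the states of $H_\tau$ below $E$, define

$$\nu=\operatorname{Tr}(P_{-1}-P_1).$$

This integer is unchanged by gapped deformations that respect the reflection.

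Let $u$ be the solution decaying to the right. The energy $E$ is an eigenvalue of $H_\tau$ exactly when $u_{-1}=\tau u_0$, and this eigenvalue increases with $\tau$. Counting crossings gives

$$\nu=1\ \text{ if }\ |u_0|>|u_{-1}|,\qquad \nu=0\ \text{ if }\ |u_0|<|u_{-1}| .\tag{10}$$

**Theorem 4.** *Let $V_{-1-j}=V_j$. Suppose that a gapped path of the chain (3) joins two on-site chains, $\delta=0$, with potentials $h_1$ and $h_2$. Their indices are equal if $h_1h_2>0$ and different if $h_1h_2<0$.*

*Proof.* Let $\Phi$ span $\ell_0^R$. By Eq. (5), $S\Phi$ spans $\ell_0^L$. So $\det(\Phi,S\Phi)$ never vanishes, and it keeps its sign along the path. At $\delta=0$,

$$\det(\Phi,S\Phi)=h\Delta^2\,(u_0^2-u_{-1}^2).$$

The claim follows from Eq. (10). ∎

The theorem covers the infinite symmetric limits of the Fibonacci, Tribonacci and Thue–Morse words. It also covers the periodic repetition of any palindrome, as used in Ref. [4].

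At $h=0$, the same determinant equals $p\,a_0u_0(u_1-u_{-1})$. The site-centered index $\operatorname{sgn}[u_0(u_1-u_{-1})]$ therefore reverses with the sign of $\delta$. This is an infinite-chain counterpart of the parity exchange found in periodic chains in Ref. [5]. Our indices refer to a fixed inversion center.

The links between such indices, end charges and entanglement are known for crystals [17]. We check next that they hold exactly without periodicity.

### B. Polarization

The correlation matrix of the right half of the uncut chain is $C=(P_1+P_{-1})/2$. Cut the central bond, with $E$ not an eigenvalue of $H_R$. The particle number of the right half changes by

$$q=\operatorname{Tr}(P_0-C)=\tfrac12\operatorname{Tr}(P_0-P_1)+\tfrac12\operatorname{Tr}(P_0-P_{-1}).$$

If $\nu=0$, no level crosses $E$ for $-1\le\tau\le1$, and $q=0$. If $\nu=1$, the single crossing occurs on one side of $\tau=0$, and $q=\pm\frac12$.

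### C. Entanglement spectrum

The identity $(2C-1)^2+(P_1-P_{-1})^2=1$ shows that the eigenspace of $C$ at $1/2$ is

$$(\operatorname{ran}P_{-1}\cap\ker P_1)\oplus(\operatorname{ran}P_1\cap\ker P_{-1}).$$

The second summand is trivial because $H_1\ge H_{-1}$. The difference of the two dimensions is $\operatorname{Tr}(P_{-1}-P_1)$ [18]. Hence $C$ has exactly $\nu$ modes at $1/2$. Filling such a mode does not change the entanglement energy, so for $\nu=1$ every many-body entanglement level is doubled.

Now combine Theorems 2 and 4 for a symmetric Thue–Morse sequence. For every $h\ne0$ and each of the infinitely many pumping fillings, exactly one of the on-site chains $\pm h$ has a half-integer end charge and an entanglement mode at $1/2$.

## VI. Conclusion

The unit charge seen in aperiodic Rice–Mele pumps follows from a reflection symmetry that winds with the cycle. For palindromic sequences, it fixes the charge in every open gap and forces the exchange of two inversion-protected phases. For the Thue–Morse chain, the pumping fillings are determined completely. The coded Rudin–Shapiro chains show that absolutely continuous diffraction and the absence of palindromes do not prevent multilevel pumping.

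Some questions remain. We have not decided whether any gap of the uncoded Rudin–Shapiro chain pumps. For the infinite Fibonacci and Tribonacci chains, we have shown that gaps stay open only at small amplitude. For sequences with more than two values, Theorems 1 and 4 use the hopping law (3), and the linear law is covered only by the Proposition.

## Appendix A: Pumped charge as a winding number

Shift the energy so that $E(t)=0$. Let $R=(H-z)^{-1}$, let $P$ project onto negative energies, and let $\Lambda$ project onto $j\ge0$.

With the contour enclosing the negative spectrum, the operator $Z=\frac1{2\pi i}\oint\dot RR\,dz$ is off-diagonal with respect to $P$ and satisfies $[H,Z]=\dot P$. The first adiabatic correction to the state is thus $iZ$. The current operator is $i[H,\Lambda]$, so Thouless's charge is

$$Q=\frac1{2\pi i}\int dt\int_{-i\infty}^{i\infty}dz\;\operatorname{Tr}\big([\Lambda,H]\,\dot RR\big).\tag{A1}$$

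The commutator has rank two, and the integrand is $O(|z|^{-3})$.

Write $a=a_{-1}$. Let $m_\pm$ be the diagonal Green functions at the ends of the half-chains $j\ge0$ and $j\le-1$, and put $\mu_\pm=am_\pm$. Primes denote $\partial_z$. The trace in Eq. (A1) equals

$$a\sum_j\big(\dot R_{-1,j}R_{j,0}-\dot R_{0,j}R_{j,-1}\big).$$

For $j\ge0$, both $R_{j,0}$ and $R_{j,-1}$ are proportional to the decaying solution $\psi$ with $\psi_0=1$. We have

$$R_{00}=\frac{m_+}{1-\mu_+\mu_-},\qquad R_{0,-1}=-\mu_-R_{00},\qquad \sum_{j\ge0}\psi_j^2=\frac{m_+'}{m_+^2}.$$

These sites therefore contribute $-\dot\mu_-\mu_+'/(1-\mu_+\mu_-)^2$. The sites $j<0$ contribute $\dot\mu_+\mu_-'/(1-\mu_+\mu_-)^2$ in the same way. Using complex conjugation to keep only $\operatorname{Im}z>0$, we obtain

$$Q=\frac1\pi\operatorname{Im}\iint\frac{d\mu_+\wedge d\mu_-}{(1-\mu_+\mu_-)^2}=\frac1\pi\operatorname{Im}\iint d\omega,$$

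$$\omega=\Big(\frac1{\mu_+-1/\mu_-}-\frac1{\mu_++i}\Big)d\mu_+ .$$

For $\operatorname{Im}z>0$, $\mu_+$ lies in the upper half-plane and $1/\mu_-$ in the lower one. At $z=0$ they are distinct points of $\mathbb R\cup\{\infty\}$, since $\ell_0^R\ne\ell_0^L$. Hence $\omega$ is regular, including where $\mu_+=\infty$. It vanishes as $z\to i\infty$.

Stokes' theorem leaves $\pi Q=\oint d\mu_+/(1+\mu_+^2)$ at $z=0$. There $\mu_+=-a\cot\theta$, where $\theta$ is the angle of $\ell_0^R$. This proves Eq. (1).

## Appendix B: Proof of the Proposition

Put $\lambda=|(\delta,h)|$ and $E=2\Delta\cos k+\epsilon$, with $\epsilon=O(\lambda)$. Let $T_*$ be the transfer matrix at $\lambda=0$. For either hopping law,

$$T_*^{-1}T_j=1+V_jF+\epsilon G+O(\lambda^2),$$

$$F=\begin{pmatrix}-\delta/\Delta&0\\ -h-4\delta\cos k&\delta/\Delta\end{pmatrix},\qquad G=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$

Choose a positively oriented basis in which $T_*$ is a rotation. Conjugation by $T_*^j$ fixes the antisymmetric part of a traceless matrix. It multiplies the symmetric part, viewed as a complex number, by $e^{\pm2ikj}$.

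Since $F$ has real eigenvalues, its symmetric part $F_s$ vanishes only if $F=0$. So $(\delta,h)\mapsto F_s$ is a real-linear isomorphism. Since $G$ is nilpotent and nonzero, its antisymmetric part is nonzero. We can thus choose $\epsilon$, linear in $(\delta,h)$, to cancel the mean antisymmetric part of $V_jF+\epsilon G$.

Every product of $L$ consecutive matrices $T_*^{-j-1}T_jT_*^{j}$ then equals

$$1+LY+L\lambda\,o(1)+O(L^2\lambda^2),$$

where $o(1)\to0$ uniformly as $L\to\infty$. The symmetric traceless matrix $Y$ is $F_s$ times the nonzero Fourier coefficient, so $\|Y\|\ge c\lambda$ for some $c>0$.

Fix $L$ large and then take $\lambda$ small, so that the errors are below $\|LY\|/10$. The cone of half-angle $\pi/4$ about the expanding eigenline of $Y$ is then invariant and expanded under all these products. The same holds for the contracting eigenline and the inverse products. This gives an exponential dichotomy, with $\ell_0^R$ inside the second cone.

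The axis of that cone turns by $\pm\pi w$. The sign is set by the orientation of the map $(\delta,h)\mapsto F_s$, which is independent of $V$ and continuous in $k$. Theorem 1, applied to $V_j=(-1)^j$ at $k=\pi/2$, shows that it is positive. ∎
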